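# Upper bounds on the flux and luminosity of accretion disks around static stars in $\mathcal R^2$ gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the emission of thin accretion disks around static neutron and strange stars in $f(\mathcal R)=\mathcal R+a\mathcal R^2$ gravity, for all $a>0$ and without choosing an equation of state. We prove that, at equal mass and accretion rate, neither the peak flux nor the efficiency can exceed that of an explicit disk in the limit $a\to\infty$. For stars with non-negative scalar curvature this gives the best possible bounds. The largest excess over the Schwarzschild disk lies between 81% and 84% for the peak flux, and between 35% and 37% for the bolometric luminosity. Weaker bounds hold for fluid stars whose curvature changes sign in the core.

## I. Introduction

Compact stars allow gravity to be tested where the field is strong. Among the simplest alternatives to General Relativity (GR) is $\mathcal R^2$ gravity, which contains one extra scalar field of range $\sqrt{6a}$. The predictions for a star depend both on $a$ and on the poorly known equation of state (EOS), so statements independent of the two are especially useful.

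The relativistic theory of thin disks is due to Novikov, Page and Thorne [1,2]. Staykov, Doneva and Yazadjiev [3] applied it to stars in $\mathcal R^2$ gravity. For three EOS and one large value of $a$ they found numerically that the peak flux exceeds the GR one by about 50%, the temperature by about 12% and the peak spectral luminosity by about 20%. They expected this value of $a$ to give nearly the largest deviations. The dependence on $a$ is not simple, however, since for small $a$ the innermost stable circular orbit (ISCO) moves outwards instead of inwards [4].

Later numerical work treats disks around anisotropic stars [5], circular orbits for $a<0$ [6], and the scalar charge of neutron stars [7]. Disks in spacetimes with a massless scalar field are studied in [8–10]. Bounds on compactness go back to Buchdahl [11] and were extended to scalar-tensor theories in [12]. In GR the sharp bound for anisotropic matter is saturated by thin shells [13], and our extremal stars follow that idea. We know of no earlier bound on the disk emission that holds for all $a$.

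In this paper we prove such bounds for static stars. As in [3,7], $a$ is a free parameter, although laboratory tests constrain the pure theory much more strongly.

In Section II we give the field equations and the circular orbits. In Section III we write the flux and the efficiency in suitable variables and solve the limit $a\to\infty$. Section IV contains the bounds, their proofs and their values. Section V gives the conclusions.

## II. Static stars and circular orbits around them

We use $G=c=1$ and the physical (Jordan frame) metric

$$ds^2=-N^2dt^2+dl^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2).\tag{1}$$

A dot denotes $d/dl$. With $\Phi=1+2a\mathcal R$, the field equations and their trace are

$$\Phi\mathcal R_{\mu\nu}-\tfrac12fg_{\mu\nu}-\nabla_\mu\nabla_\nu\Phi+g_{\mu\nu}\Box\Phi=8\pi T_{\mu\nu},\qquad 6a\Box\mathcal R=\mathcal R+8\pi T^\mu{}_\mu .\tag{2}$$

The matter has density $\rho$ and radial and tangential pressures $p_r,p_t$. We define

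$$K=\Phi Nr\dot r,\quad m=\Phi r^2\dot N,\quad Q=-Nr^2\dot\Phi,\quad H=\Phi Nr,\quad S=K-m,\quad A=2K+m,$$

$$W=\frac{r^2\mathcal R}{6\Phi},\qquad \nu=\frac{ar^2\mathcal R^2}{2\Phi},\qquad w=W+\nu .$$

The $tt$ equation and the trace give

$$\dot m=Nr^2\Big[\tfrac{8\pi}{3}(2\rho+p_r+2p_t)-\tfrac{\mathcal R}{6}-\tfrac{a\mathcal R^2}{2}\Big],\qquad 
\dot Q=Nr^2\Big[\tfrac{8\pi}{3}(\rho-p_r-2p_t)-\tfrac{\mathcal R}{3}\Big].\tag{3}$$

In vacuum the $\theta\theta$ equation is $\dot K=\Phi N(1-w)$, so $\dot S=\Phi N$. With $S$ as the radial coordinate we have

$$\frac{dm}{dS}=-w,\quad \frac{dQ}{dS}=-2W,\quad \frac{d\ln N}{dS}=\frac m{H^2},\quad \frac{d\ln r}{dS}=\frac K{H^2},\quad \frac{d\ln\Phi}{dS}=-\frac Q{H^2},\tag{4}$$

and the $ll$ equation is

$$(1-\nu)H^2=K(K+2m)-QA.\tag{5}$$

The centre is regular. At infinity $N\to1$, $m$ tends to the mass $M$, and $\mathcal R$ and $\dot{\mathcal R}$ decay exponentially. We consider two classes of stars.

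**Class I** consists of the stars with $\mathcal R\ge0$ everywhere, made of any matter. Thin shells are allowed, with $\mathcal R$ and the trace of the extrinsic curvature continuous across them [14]. The class contains every smooth star with $\rho\ge p_r+2p_t$, because (2) then forbids a negative minimum of $\mathcal R$.

**Class II** consists of the perfect fluid stars with $\rho\geq0$, non-negative pressure that does not increase outwards, $a\mathcal R\le1$ everywhere, and $\mathcal R>0$ outside the star. It allows $\mathcal R<0$ in the core, which can occur where $p>\rho/3$.

A circular geodesic has local speed $v=\sqrt{m/K}$. Its angular velocity, specific energy and specific angular momentum are

$$\Omega=\frac{Nv}{r},\qquad E=N\sqrt{\frac KS},\qquad L=r\sqrt{\frac mS},$$

and $E-\Omega L=N\sqrt{S/K}$. From (4),

$$\frac{d\ln L}{dS}=B,\qquad \frac{d\ln\Omega}{dS}=-\frac SK\,C,\tag{6}$$

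$$B=\frac K{H^2}-\frac1{2S}-\frac w{2m},\qquad C=\frac K{H^2}+\frac1{2S}+\frac w{2m}.$$

The orbit exists if $m,S>0$, and it is stable or marginally stable if $B\ge0$. The disk occupies a vacuum region $S\ge S_{\rm in}$ in which these conditions hold. Its inner edge may be the ISCO, the stellar surface or any larger radius, and the torque vanishes there.

## III. Flux and efficiency of a thin disk

For accretion rate $\dot M_0$, the flux from one face of the disk and the efficiency are [2]

$$F=-\frac{\dot M_0}{4\pi Nr}\frac{\dot\Omega\,J}{(E-\Omega L)^2},\qquad J=\int_{\rm in}(E-\Omega L)\,dL,\qquad \eta=1-E_{\rm in}.$$

The bolometric luminosity at infinity is $\eta\dot M_0$, and the temperature is proportional to $F^{1/4}$. Using (6),

$$F=\frac{\dot M_0}{4\pi}\frac{\Phi^3N\,vCJ}{H^2},\qquad \frac{dJ}{dS}=\frac{HvB}{\Phi}.\tag{7}$$

We absorb the term $\nu H^2$ of (5) into a local scalar charge $\tilde Q$ and a local mass $\mathcal M$:

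$$\tilde Q=Q-\frac{\nu H^2}{A},\qquad \mathcal M=m-\frac{\tilde Q}{2},\qquad H^2=K(K+2m)-\tilde QA.\tag{8}$$

At infinity $\tilde Q\to0$ and $\mathcal M\to M$. Differentiating the last relation and using $dH^2/dS=2(K+m-Q)$ gives

$$\frac{d\tilde Q}{dS}=-2(w-z),\qquad \frac{d\mathcal M}{dS}=-z,\qquad z=\frac{3w\tilde Q}{2A}+\frac{\nu H^2}{A^2}.\tag{9}$$

We show in Section IV A that $\mathcal M>0$. Set $\sigma=S/\mathcal M$ and $q=\tilde Q/\mathcal M$, and define

$$\mu=1+\frac q2,\qquad \kappa=\sigma+\mu,\qquad \Pi=(\sigma+2)^2-\delta^2,\qquad \delta=\sqrt{1+\tfrac34q^2},$$

$$n=\frac\kappa\Pi,\qquad b=n-\frac1{2\sigma},\qquad c=n+\frac1{2\sigma},\qquad e=\frac{w}{2\mu}.$$

Then $m=\mu\mathcal M$, $K=\kappa\mathcal M$, $H^2=\Pi\mathcal M^2$, $v^2=\mu/\kappa$, $\mathcal MB=b-e$ and $\mathcal MC=c+e$. With $D=\mathcal M\,d/dS$, the equations become

$$D\sigma=1+z\sigma,\qquad Dq=-2(w-z\mu),\qquad D\ln r=n,$$
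$$D\ln N=\frac\mu\Pi,\qquad D\ln\Phi=-\frac q\Pi-\frac{\nu}{2\sigma+3\mu}.\tag{10}$$

For $I=\Phi J/\mathcal M$ and the dimensionless flux $\mathcal F=4\pi M^2F/\dot M_0$, Eq. (7) gives

$$\mathcal F=\frac{M^2}{\mathcal M^2}\,\Phi^2N\,\frac{v(c+e)}{\Pi}\,I,\qquad DI=v\sqrt\Pi\,(b-e)+\Big(z-\frac q\Pi-\frac\nu{2\sigma+3\mu}\Big)I.\tag{11}$$

These equations are exact for every $a$.

In the long-range limit $a\to\infty$ we have $w=\nu=z=0$, so $q$ is constant and $\mathcal M=M$. This is the Just–Brans solution [15] with Brans–Dicke parameter zero:

$$N=e^{-\mu\tau},\qquad \Phi=e^{q\tau},\qquad r=M\sqrt\Pi\,e^{(1-q/2)\tau},\qquad \tau(\sigma,q)=\int_\sigma^\infty\frac{d\sigma'}{\Pi}=\frac1\delta\,{\rm artanh}\frac{\delta}{\sigma+2}.$$

(In exponentials $e$ is Euler's number.) For $0\le q\le2/3$ we can write $2\sigma\Pi b=(\sigma-\sigma_+)(\sigma+\beta)$, where

$$\sigma_+(q)=1-\frac q2+\sqrt{4-q-\frac{q^2}2},\qquad 0<\beta=\sigma_+-2+q<\sigma_+ .$$

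The ISCO lies at $\sigma_+$, which decreases from $3$ to $\sigma_+(2/3)>2.43$. A disk with constant charge $q=q_0$ and inner edge $\sigma_0\ge\sigma_+(q_0)$ will be called a *reference disk*. It has

$$\eta_0=1-\Big[\sqrt{\kappa/\sigma}\;e^{-\mu\tau}\Big]_{\sigma_0},\qquad 
\mathcal F_0(\sigma)=e^{(5q/2-1)\tau}\,\frac{vc}{\Pi}\int_{\sigma_0}^\sigma e^{-q\tau}\,v\sqrt\Pi\;b\;d\sigma'.\tag{12}$$

The choice $q_0=0$, $\sigma_0=3$ gives the Schwarzschild disk, with $\sigma=r/M-3$, efficiency $\eta_S=1-\sqrt{8/9}$ and peak flux $\mathcal F_S=1.719\times10^{-4}$.

## IV. Analytical results

Our main result is the following.

**Comparison theorem.** *Let $a>0$ and let the star belong to class I or II. Then $0\le q_{\rm in}\le2/3$ and $\sigma_{\rm in}\ge\sigma_+(q_{\rm in})$. For every reference disk with $q_{\rm in}\le q_0\le2/3$ and $\sigma_+(q_0)\le\sigma_0\le\sigma_{\rm in}$,*

$$\eta\le\eta_0,\qquad \max\mathcal F\le\max\mathcal F_0.\tag{13}$$

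In class I the inner edge also satisfies

$$q_{\rm in}<\frac23,\qquad \sigma_{\rm in}\ge\sigma_{\rm sh}(q_{\rm in}),\qquad \sigma_{\rm sh}(q)=\frac{3(2+q)(7q-2)}{8(2-3q)}.\tag{14}$$

The function $\sigma_{\rm sh}$ increases wherever it is positive, and it crosses $\sigma_+$ at $q_c=(10+16\sqrt{10})/123\approx0.4927$. We apply (13) with $(q_0,\sigma_0)=(q_c,\sigma_+(q_c))$ if $q_{\rm in}\le q_c$, and with $(q_{\rm in},\sigma_{\rm sh}(q_{\rm in}))$ otherwise. This gives the upper bounds in the next statement.

**Sharp bounds.** *Over all $a>0$ and all stars of class I, the suprema of $\eta$ and $\max\mathcal F$ are*

$$\eta_*=\sup_{q_c<q_0<2/3}\eta_0,\qquad \mathcal F_*=\sup_{q_c<q_0<2/3}\max\mathcal F_0,\qquad \sigma_0=\sigma_{\rm sh}(q_0).\tag{15}$$

Subsections A–C prove (13) and (14). Subsection D shows that (15) cannot be lowered, and Subsection E evaluates it.

### A. Restrictions on the exterior

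Let $\Gamma=\dot r+r\dot N/(2N)=A/(2H)$, so that $2\Gamma/r$ is the trace of the extrinsic curvature of a surface $l={\rm const}$. The curvature of (1) is

$$\mathcal R=-\frac{2\ddot N}{N}-\frac{4\ddot r}{r}-\frac{4\dot N\dot r}{Nr}+\frac{2(1-\dot r^2)}{r^2},$$

which can be rewritten as

$$r\dot\Gamma=\frac{1-\Gamma^2}{2}-\frac{r^2\mathcal R}{4}-\frac38\Big(\frac{r\dot N}{N}\Big)^2 .$$

In class I the function $\Gamma$ is continuous, equals 1 at the centre, and decreases wherever it exceeds 1. Hence $\Gamma\le1$. In the disk this means $4H^2\ge A^2$, or, by (8),

$$2A(m-2\tilde Q)\ge3m^2.\tag{16}$$

Thus $m>2\tilde Q$ and $\mathcal M>0$. In terms of $\sigma$ and $q$, inequality (16) is (14).

Now take a star of class II which is not in class I. At the outermost zero of $\mathcal R$ we have $\dot\Phi\ge0$, so $Q\le0$. Hydrostatic equilibrium, $\dot p=-(\rho+p)\dot N/N$, gives $m\ge0$ there. Beyond that point (3) gives

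$$\frac{d}{dl}(m-2Q)=Nr^2\big[24\pi p+\tfrac12\mathcal R(1-a\mathcal R)\big]\ge0 .$$

Therefore $m\ge2Q\ge2\tilde Q$ in the disk. In both classes we conclude that $\mathcal M>0$ and $q\le2/3$.

Next we show that $q\ge0$. In the disk $0\le\nu\le w$. Since $A^2-3K(K+2m)=S^2$, Eq. (8) gives $H^2\le A^2/3-\tilde QA$, and so

$$z\le\frac\nu3+\Big(\frac{3w}2-\nu\Big)\frac{\tilde Q}{A}.$$

Wherever $\tilde Q<0$ we have $z\le w/3$, so $\tilde Q$ does not increase. A negative value would then contradict $\tilde Q\to0$. Hence $q\ge0$ and $z\ge0$.

Stability gives $0\le e\le b$, so $\sigma\ge\sigma_+(q)>2.43$. Finally, $3\tilde Q/(2A)=3q/(4\sigma+6+3q)\le1/(2\sigma+4)$, which yields

$$0\le z\le\Big(\frac13+\frac1{2\sigma+4}\Big)w\le0.45\,w,\qquad z\mu\le0.6\,w.\tag{17}$$

By (9) and (10), $\sigma$ increases outwards, while $q$, $\mathcal M$ and $\Phi$ do not increase. In particular $q\le q_{\rm in}\le q_0$ and $\mathcal M\ge M$.

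We will use the following elementary facts for $0\le q\le2/3$ and $\sigma>2.43$. At fixed $\sigma$, the quantities $\mu,\kappa,v,n,b,c,\tau$ and $1/\Pi$ are non-decreasing in $q$. Also

$$\Pi>18,\qquad \sigma(\sigma+2)\le\Pi\le(\sigma+2)^2,\qquad \frac\sigma\Pi\le\frac1{\sigma+2}\le\tau.\tag{18}$$

### B. Bound on the efficiency

From (10),

$$-\ln N_{\rm in}=\int_{\sigma_{\rm in}}^\infty\frac{\mu\,d\sigma}{\Pi(1+z\sigma)}\le(\mu\tau)\big|_{\sigma_{\rm in},q_{\rm in}} .$$

So $E_{\rm in}\ge E_0(\sigma_{\rm in},q_{\rm in})$, where $E_0=\sqrt{\kappa/\sigma}\,e^{-\mu\tau}$. This function satisfies

$$\partial_q\ln E_0=\frac1{4\kappa}-\frac\tau2-\mu\,\partial_q\tau<0,\qquad \partial_\sigma\ln E_0=v^2b,$$

where the inequality follows from (18). Hence

$$E_{\rm in}\ge E_0(\sigma_{\rm in},q_0)\ge E_0(\sigma_0,q_0),$$

which is the first part of (13).

### C. Bound on the flux

The flux needs more care, because the finite range steepens the rotation curve through the positive term $e$ in (11). We construct a majorant of $\mathcal F$ and show that it never rises above the peak of $\mathcal F_0$. A subscript 0 on a function of $(\sigma,q)$ means evaluation at $(\sigma,q_0)$, and a prime denotes $d/d\sigma$.

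*Step 1: the factor $\Phi^2N$.* Put $X=\ln(\Phi^2N)+(1-\frac32q)\tau$ and

$$U=-\partial_q\big[(1-\tfrac32q)\tau\big]=\tfrac32\tau-(1-\tfrac32q)\,\partial_q\tau .$$

We have $\partial_q\tau\le3q\tau/(2\Pi)$ and $\frac32q(1-\frac32q)\le\frac14$, so $U\ge1.48\,\tau$. By (18), $2/(2\sigma+3\mu)\le1.13\,\tau$. Equations (10) and (17) then give

$$DX=2(w-z\mu)U-\big(1-\tfrac32q\big)\frac{z\sigma}\Pi-\frac{2\nu}{2\sigma+3\mu}\ \ge\ \tau\,(1.83\,w-3.96\,z)\ \ge\ 0 .$$

As $X\to0$ at infinity, $X\le0$. Since $U>0$, it follows that $\Phi^2N\le e^{-(1-3q_0/2)\tau_0}$. Therefore

$$\mathcal F\le Y\equiv P\,(1+\epsilon)\,I,\qquad P=e^{-(1-3q_0/2)\tau_0}\,\frac{v_0c_0}{\Pi_0},\qquad \epsilon=\frac e{c_0}.\tag{19}$$

*Step 2: the reference equation.* Differentiating (12) gives

$$\mathcal F_0'=Ps-\lambda\mathcal F_0,\qquad s=v_0\sqrt{\Pi_0}\,b_0,\qquad \lambda=\hat\lambda+\frac{q_0}{\Pi_0},$$

$$\hat\lambda=-\frac{P'}P=\frac1{2\kappa_0}+2n_0+g+\frac{\mu_0}{\Pi_0},\qquad g=-\frac{c_0'}{c_0}.$$

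The identity $\Pi=\kappa^2+(2-q)\kappa-q\mu$ shows that $\Pi_0\ge\kappa_0^2$ and $(1/n_0)'\ge1$. Hence $n_0\le1/\kappa_0\le1/\sigma$ and $-n_0'\ge n_0^2$, and these imply $g\ge n_0$. Together with $0\le e\le b\le b_0$, we obtain

$$\frac1{2\sigma}\le n_0,\qquad b_0\le\frac{n_0}2,\qquad c_0\ge3b_0,\qquad \epsilon\le\frac13,\qquad \lambda\ge\hat\lambda\ge\frac52n_0+g\ge\frac72n_0.\tag{20}$$

*Step 3: a differential inequality for $Y$.* We have $w=r^2(3\Phi-4+\Phi^{-1})/(24a)$. The bracket increases with $\Phi$ for $\Phi\ge1$, and $D\Phi\le0$, so $Dw\le2n_0w$. Also $-D\mu\le w=2\mu e$. Hence

$$De\le2n_0e+2e^2\le3n_0e,\qquad D\epsilon\le\epsilon\,[3n_0+(1+z\sigma)g].$$

By (20), $3n_0+g\le\frac87\lambda$ and $\sigma(\hat\lambda-\epsilon g)\ge\frac52\sigma n_0>1$. Therefore

$$D\ln[P(1+\epsilon)]\le-\hat\lambda+\epsilon(3n_0+g)-z\sigma(\hat\lambda-\epsilon g)\le-\hat\lambda+\tfrac87\epsilon\lambda-z.\tag{21}$$

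At fixed $\sigma$ and $e$, the expression $\sqrt\Pi\,(b-e)=\kappa/\sqrt\Pi-\sqrt\Pi\,(e+1/(2\sigma))$ increases with $q$. With $\xi=v/v_0\le1$ and $c_0\ge3b_0$, Eq. (11) gives

$$DI\le\xi s(1-3\epsilon)+(z-q/\Pi)I .$$

Combining this with (21),

$$DY\le\chi Ps-\big[(1-\tfrac87\epsilon)\lambda-\Delta\big]Y,\qquad \chi=\xi(1+\epsilon)(1-3\epsilon),\qquad \Delta=\frac{q_0}{\Pi_0}-\frac q\Pi.\tag{22}$$

Here $0\le\chi\le\xi(1-2\epsilon)\le1$.

To control $\Delta$, note that $\partial_q(q/\Pi)=(1+3q^2/(2\Pi))/\Pi$, so $\Delta\le1.04\,(q_0-q)/\Pi_0$. On the other hand,

$$1-\xi\ge\frac{1-\xi^2}2=\frac{\sigma(q_0-q)}{4\mu_0\kappa},\qquad\text{so}\qquad (1-\xi)\lambda\ge\frac{7\sigma}{8\mu_0}\,\frac{q_0-q}{\Pi_0}\ge1.5\,\frac{q_0-q}{\Pi_0}\ge\Delta .$$

Since $\xi^2\ge\mu/\mu_0\ge3/4$, the bracket in (22) is at least

$$(\xi-\tfrac87\epsilon)\lambda\ge\xi(1-2\epsilon)\lambda\ge\chi\lambda .$$

Thus $DY\le\chi(Ps-\lambda Y)$. Dividing by $D\sigma\ge1$ we arrive at

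$$Y'\le\max\{0,\;Ps-\lambda Y\},\qquad Y(\sigma_{\rm in})=0.\tag{23}$$

*Step 4: the reference flux has a single peak.* In this step $q=q_0$. We show that $\ln\mathcal F_0$ is concave in $x=\ln\sigma$. For $y>0$,

$$\partial_x^2\ln(\sigma+y)=\phi(y)\equiv\frac{\sigma y}{(\sigma+y)^2},\qquad 0\le\partial_x^2\tau=\frac{\sigma(\sigma^2-3+\frac34q^2)}{\Pi^2}\le\frac\sigma{(\sigma+2)^2}.$$

Written with the measure $dx$, the integrand in (12) is proportional to

$$(\sigma-\sigma_+)(\sigma+\beta)\;e^{-q\tau}\,(\kappa\Pi)^{-1/2}.$$

The product of the first two factors is log-concave, because $\sigma_+/(\sigma-\sigma_+)^2>\beta/(\sigma+\beta)^2$. The other factors are log-concave too, since $\Pi=(\sigma+2+\delta)(\sigma+2-\delta)$. The primitive of a log-concave function is log-concave [16], so the integral is log-concave.

The factor in front of the integral is proportional to

$$e^{(5q/2-1)\tau}\,\frac{(\sigma+\gamma_+)(\sigma+\gamma_-)}{\sigma\sqrt\kappa\;\Pi^2},\qquad \gamma_\pm=\frac{6+q\pm\sqrt{12q+10q^2}}6\in(0,1.7).$$

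We have $\phi(\gamma_\pm)\le\phi(2+\delta)$, because $\gamma_\pm<2+\delta$ and $\gamma_\pm(2+\delta)<5.4<\sigma^2$. We also have $(\frac52q-1)\partial_x^2\tau\le2\phi(2-\delta)$, because $\frac52q-1\le\frac23$ and $2-\delta>0.84$. The factor $\Pi^{-2}$ contributes $-2\phi(2+\delta)-2\phi(2-\delta)$, which outweighs all the positive terms. So this factor is log-concave as well.

Since $\mathcal F_0$ vanishes at $\sigma_0$ and at infinity, it rises to a maximum at some $\sigma_p$ and does not increase afterwards.

*Step 5: comparison.* For $\sigma\le\sigma_p$ we have $Ps-\lambda\mathcal F_0\ge0$. By (23), $Y'\le\mathcal F_0'$ wherever $Y\ge\mathcal F_0$, so $Y\le\mathcal F_0$ in this range. For $\sigma\ge\sigma_p$ we have $Ps\le\lambda\mathcal F_0\le\lambda\mathcal F_0(\sigma_p)$, so $Y'\le0$ wherever $Y\ge\mathcal F_0(\sigma_p)$. Hence $\mathcal F\le Y\le\mathcal F_0(\sigma_p)$ throughout the disk, and the proof of (13) is complete.

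### D. Models which approach the bounds

Fix $q_0\in(q_c,2/3)$ and $\sigma_0=\sigma_{\rm sh}(q_0)$, and note that $\sigma_0>2\mu_0$. For large $a$ we construct a hollow shell of class I whose disk tends to this reference disk.

Inside $r=1$ take the regular vacuum solution with central value $\Phi_c\in[1,2]$. As $a\to\infty$ it tends to flat space with constant $\Phi$, uniformly in $\Phi_c$. Across $r=1$ keep $N,r,\Phi$ and $\Gamma$ continuous. On the outer side prescribe $m/K=\mu_0/(\sigma_0+\mu_0)$ and determine $Q$ from (5).

Since $\Gamma\to1$ and $\nu\to0$, the outer data tend to $(\sigma_0,q_0)$. Denoting them by a subscript $s$, we have $S_s>2m_s>4Q_s>0$ for large $a$. Integrating (3) across the shell gives its surface density $\Sigma$ and pressure $p_\Sigma$ in terms of the jumps of $m$ and $Q$:

$$8\pi Nr^2\Sigma=[m]+[Q],\qquad 16\pi Nr^2p_\Sigma=[m]-2[Q].$$

So $\Sigma>2p_\Sigma>0$, and the shell obeys the usual energy conditions.

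We now integrate (4) outwards for as long as $\Phi>1$ and $Q>0$. In this range $\int2W\,dS\le Q_s$ and $\nu=\frac32(\Phi-1)W\le2W$. The quantity $m-Q/2$ starts above $3Q_s/2$ and has derivative $-\nu$, so it stays positive. Hence $dH^2/dS>2S$ and $H>S$. The solution therefore cannot blow up, and $\ln\Phi$ falls by less than $Q_s/S_s<1/4$.

The integration can stop in two ways: $\Phi$ reaches 1 with $Q>0$, or $Q$ reaches 0 with $\Phi>1$. The two cannot happen together, since $\mathcal R$ obeys a linear homogeneous equation. Both crossings are transversal, so each outcome occurs on an open set of $\Phi_c$. The first occurs for $\Phi_c=1$. The second occurs for $\Phi_c=2$, because then $\Phi$ stays away from 1 and $W$ is not integrable.

Some intermediate $\Phi_c$ thus gives a solution which never stops. Integrability of $W$ forces $\Phi\to1$. It also forces $Q\to0$, since otherwise $\Phi-1$ would be at least of order $1/S$. So $\mathcal R$ is positive and is the decaying solution of (2). After rescaling $N$ we have a star of class I.

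As $a\to\infty$, $W$ and $\nu$ tend to zero on bounded ranges of $S$. By the estimates above, $\ln N$, $\ln\Phi$ and $m-Q/2$ differ from their values at infinity by $O(1/S)$, uniformly in $a$. The exterior therefore converges to the long-range solution with charge $q_0$.

It remains to check that all its circular orbits are stable. On bounded ranges this follows from $\sigma_0>\sigma_+(q_0)$. For large $S$ we use that $w/r^2$ does not increase, that $r/S\to1$ uniformly in $a$, and that $\int w\,dS\le m_s-M$. These give

$$\frac{Sw}{2m}\le\frac{3(m_s-M)}{2M}+o(1)\longrightarrow\frac{3q_0}4<\frac12 ,$$

while $S(K/H^2-1/(2S))\to1/2$. So $B>0$ everywhere for large $a$, and the disk reaches the shell. Its efficiency and flux converge to (12), which proves (15).

### E. Values of the bounds

Table I lists values of the explicit expressions (12). They were evaluated by hand, using Simpson's rule for the integral.

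| $q_0$ | $\sigma_0$ | $r_{\rm in}/M$ | $\eta_0$ (%) | $\max\mathcal F_0/\mathcal F_S$ | Role |
|---|---|---|---|---|---|
| 0 | 3 | 6.00 | 5.719 | 1 | GR |
| 0.35 | $\sigma_+$ | 5.50 | 7.096 | 1.52 | comparison with [3] |
| 0.38 | $\sigma_+$ | 5.45 | 7.224 | 1.57 | comparison with [3] |
| 0.50 | $\sigma_{\rm sh}=45/16$ | 5.49 | 7.731 | 1.813 | approached by shells |
| 0.50 | $\sigma_+$ | 5.26 | 7.755 | 1.831 | bound for $q_{\rm in}\le0.50$ |
| 0.51 | 2.81 | 5.48 | 7.775 | 1.835 | bound for $0.50\le q_{\rm in}\le0.51$ |
| 0.54 | 3.14 | 5.80 | 7.796 | 1.81 | bound for $0.51\le q_{\rm in}\le0.54$ |
| 2/3 | 4.46 | 7.05 | 7.49 | 1.42 | bound for $0.54\le q_{\rm in}<2/3$ |
| 2/3 | $\sigma_+$ | 4.99 | 8.55 | 2.28 | bound for class II |

*Table I. Parameters of the reference disks.*

No search over $q$ is needed. By (14), a class I disk with $q_{\rm in}\ge0.50$, $0.51$ or $0.54$ has $\sigma_{\rm in}>2.81$, $3.14$ or $4.46$, respectively. By (13), rows five to eight therefore bound the whole class, and the fourth row gives lower bounds on the suprema. We obtain

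$$7.73\%<\eta_*<7.80\%,\qquad 1.35<\frac{\eta_*}{\eta_S}<1.37,\qquad 1.81<\frac{\mathcal F_*}{\mathcal F_S}<1.84.\tag{24}$$

The peak temperature thus exceeds the Schwarzschild one by less than 16.5%. For class II the last row gives $\eta<8.6\%$ and $\max\mathcal F<2.29\,\mathcal F_S$. We do not claim that these two bounds are sharp.

The static models of [3] provide a check. They have $M=1.8M_\odot$, a scalar range of about $136M$, and ISCO radii of 14.49–14.61 km, or about $5.45$–$5.50\,M$. In the long-range limit these radii correspond to $q\approx0.35$–$0.38$. With no further input, (12) gives an excess of 52–57% in the peak flux and 11–12% in the peak temperature, close to the values found in [3]. The bolometric excess is 24–26%. The 20% quoted in [3] refers instead to the maximum of the spectrum at finite $a$.

## V. Conclusions

We have bounded the emission of thin disks around static stars in $\mathcal R^2$ gravity for every $a>0$, without expanding in $a$ or in the scalar charge. For given mass and given $\sigma$ and $q$ at the inner edge, a finite range of the scalar field cannot raise the peak flux or the efficiency above its long-range value. This proves a precise form of the expectation in [3] that the largest enhancement occurs at large $a$.

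For stars with $\mathcal R\ge0$, no EOS and no value of $a$ can raise the peak flux by 84% or the bolometric luminosity by 37% over the Schwarzschild disk of the same mass and accretion rate. Excesses of 81% and 35% do occur. The neutron and strange stars of [3] already reach about 60% of the largest possible excess in the flux.

The bounds are approached by anisotropic shells, so the optimal constants for perfect fluids may be smaller. The proofs do not cover rotating stars or stars with negative curvature in the exterior, and they bound the bolometric luminosity rather than the spectrum at a given frequency. These are the natural directions in which to extend the results.
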